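\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{Sublemma}[theorem]

\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\df}{\operatorname{def}}

\begin{document}
\title[On deleting many vertices.]
{On deleting many vertices from an $n$-connected digraph.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05C40, 05C20}
\keywords{digraph, connectivity, removable set, critical digraph,
intersecting family}
\begin{abstract}
Let $D$ be an $n$-connected graph or digraph with $N$ vertices,
$n\geq 3$. We prove that $D$ has a set of at least $N/n^C$ vertices,
where $C$ is an absolute constant, such that deleting any subset of
it leaves $D$ $(n-2)$-connected. This extends a theorem of Mader to
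digraphs, with a threshold that is linear in the number of vertices
deleted. We deduce, for large $n$, the sharp bound $k\leq(2n+1)/3$
for noncomplete $k$-critically $n$-connected digraphs.
\end{abstract}
\maketitle

\section{Introduction.}
Inductive proofs about highly connected graphs rest on theorems that
find something removable at little cost to the connectivity. Where
vertices are concerned, some cost may be unavoidable, since an
$n$-connected $n$-regular graph has no vertex whose deletion leaves
it $n$-connected. One remedy is to assume that the degrees are large
compared with $n$. For digraphs this approach goes back to
Mader~\cite{mader91}; see~\cite{recent} for recent developments.
Another remedy, the one studied here, is to assume nothing about
degrees and to accept a small loss of connectivity. We then look for
many vertices that can be deleted together, at a loss that does not
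grow with their number.

Kriesell~\cite{kriesell} proved that for every $k$, each
sufficiently large 3-connected graph has $k$ vertices whose deletion
leaves a 2-connected graph. This is a weak form of a conjecture of
McCuaig and Ota~\cite{mccuaig}, in which the deleted set must also be
connected, and which Tao~\cite{tao} has recently proved for cubic
graphs. For general $n$, Mader~\cite{mader04} proved that there is a
number $h(n,k)$ such that every $n$-connected graph with at least
$h(n,k)$ vertices has $k$ vertices whose deletion leaves an
$(n-2)$-connected graph. The first nontrivial case is $k=3$, where he
obtained bounds quadratic in $n$~\cite{mader77,mader02}. The surveys
\cite{survey,mader05} give further background, the second for
digraphs as well as graphs.

Mader's theorem leaves two questions. Does it hold for digraphs, and
how quickly must $h(n,k)$ grow? We know of no earlier proof of the
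directed statement, even for $k=3$, and of no earlier bound for
graphs that is linear in $k$ for every $n$. We will answer both
questions, and will moreover find a set all of whose subsets are
removable. Two examples show what can be hoped for. First, join every
vertex of a long cycle to every vertex of $K_{n-2}$. This graph is
$n$-connected, and deleting two nonconsecutive vertices of the cycle
lowers its connectivity by two. Second, for even $n\geq4$, replace
each vertex of a long cycle by a copy of $K_{n/2}$, and join
consecutive copies completely. Deleting three vertices from the union
of two nonconsecutive copies lowers the connectivity by three. Thus
we must allow a loss of two, and even then the removable proportion
of the vertices may be only $2/n$.

We regard a graph as a digraph by replacing each edge with two
opposite arcs. Our main result is the following.

\begin{theorem}\label{main}
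There is an absolute constant $C$ with the following property. If
$n\geq3$ and $D$ is an $n$-connected digraph with $N$ vertices, then
$D$ has a set $W$ of at least $N/n^C$ vertices such that $D-W'$ is
$(n-2)$-connected for every $W'\subseteq W$.
\end{theorem}

In particular, Mader's theorem holds for both graphs and digraphs
with $h(n,k)\leq n^Ck$. We make no attempt to optimize $C$. Taking
$W'=W-\{v\}$ shows that each $v\in W$ has at least $n-2$
out-neighbours and at least $n-2$ in-neighbours outside $W$. So the
theorem is also an analogue, for higher connectivity, of the
existence of spanning trees and branchings with linearly many
leaves~\cite{daligault,kleitman}.

The step that brings the loss down to two does not mention
connectivity, and we state it separately. A family of nonempty sets
is \textit{intersecting} if it contains the union and the
intersection of any two members that meet. An \textit{out-neighbour}
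of a set $X$ is a vertex outside $X$ that receives an arc from $X$.

\begin{theorem}\label{three}
Let $W$ be a nonempty set of vertices of a digraph. Let $\F$ be an
intersecting family of vertex sets, each having at least three
out-neighbours in $W$, and suppose that $\F$ has no more than $t$
pairwise disjoint members. Then there is a set $U\subseteq W$ with
\[
|U|\geq 10^{-6}\,\frac{|W|^2}{|W|+2t}
\]
such that every member of $\F$ has an out-neighbour in $W-U$.
\end{theorem}

We give one application. A digraph $D$ is \textit{$k$-critically
$n$-connected} if $D-W$ has connectivity $n-|W|$ whenever
$|W|\leq k$. Maurer and Slater~\cite{maurer} conjectured that
$k\leq n/2$ for every noncomplete graph with this property.
Su~\cite{su} proved the conjecture, and Jord\'an~\cite{jordan} later
found a short proof. For digraphs the correct constant is different.

\begin{theorem}\label{critical}
For $n\geq3$, a 3-critically $n$-connected digraph has at most $2n^C$
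vertices. For all sufficiently large $n$, a noncomplete
$k$-critically $n$-connected digraph exists if and only if
$k\leq(2n+1)/3$.
\end{theorem}

We do not know whether the second statement holds for every $n$.

Section 2 collects definitions and known tools. Section 3 contains
the proof of Theorem~\ref{three}, together with three further lemmas.
These are combined in Section 4 to prove Theorem~\ref{main}, and
Theorem~\ref{critical} is proved in Section 5. Digraphs are finite,
and may have opposite arcs but not loops or parallel arcs. All paths
are directed.

\section{Preliminaries.}
Let $D$ be a digraph with vertex set $V$. A set $S\subseteq V$ is
\textit{separating} if $V-S$ has a partition into nonempty sets $X$
and $Y$ with no arc from $X$ to $Y$. We say that $D$ is
\textit{$n$-connected} if $|V|>n$ and every separating set has at
least $n$ vertices. The sets of out-neighbours and in-neighbours of
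$X\subseteq V$ are denoted by $\Gamma^+(X)$ and $\Gamma^-(X)$; both
are disjoint from $X$. An arc \textit{leaves} $X$ if its tail is in
$X$ and its head is not.

All of our uncrossing arguments come from the next observation.

\begin{lemma}\label{uncross}
For all $X,Y\subseteq V$, both $\Gamma^+(X\cup Y)$ and
$\Gamma^+(X\cap Y)$ are contained in $\Gamma^+(X)\cup\Gamma^+(Y)$.
For each $Z\subseteq V$, the function
$X\mapsto|\Gamma^+(X)\cap Z|$ is submodular.
\end{lemma}
\begin{proof}
The first statement is immediate. Write
$\overline X=X\cup\Gamma^+(X)$. Then
$\overline{X\cup Y}=\overline X\cup\overline Y$ and
$\overline{X\cap Y}\subseteq\overline X\cap\overline Y$. The second
statement follows, since
$|\Gamma^+(X)\cap Z|=|\overline X\cap Z|-|X\cap Z|$.
\end{proof}

Let $x\notin B\subseteq V$. An \textit{$m$-fan} from $x$ to $B$ is a
set of $m$ paths from $x$ to $B$ that pairwise share only $x$, and
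that meet $B$ only in their last vertices. These last vertices are
the \textit{ends} of the fan. Besides Menger's theorem, we need the
following result of Perfect~\cite{perfect}.

\begin{lemma}\label{perfect}
Suppose that there is an $n$-fan from $x$ to $B$, and that $B_0$ is
the set of ends of a fan from $x$ to $B$ with at most $n$ paths. Then
some $n$-fan from $x$ to $B$ has all of $B_0$ among its ends.
\end{lemma}

We turn to intersecting families. The minimal members of such a
family are pairwise disjoint, and a vertex that lies in some member
lies in a unique smallest member. The following min-max theorem is
due to Frank~\cite{frank}.

\begin{theorem}[Frank's theorem]\label{frank}
Let $\F$ be an intersecting family of vertex sets of a digraph, each
left by at least one arc. The minimum size of a set of arcs that
contains an arc leaving each member of $\F$ equals the maximum size
of a subfamily of $\F$ in which no two members are left by the same
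arc.
\end{theorem}

The next lemma is a form of the directed $s$-$t$ numbering theorem of
Cheriyan and Reif~\cite{cheriyan}. We include a proof of the version
that we use.

\begin{lemma}\label{order}
Let $A$ be a set of vertices of a digraph $H$ such that every
nonempty subset of $A$ has at least two out-neighbours. Then $V(H)$
has a linear order in which every vertex of $A$ has both an earlier
and a later out-neighbour.
\end{lemma}
\begin{proof}
We use induction on the total number of vertices and arcs. We may
assume that $A\ne\emptyset$ and that every arc has its tail in $A$.
By Menger's theorem, each $v\in A$ has a 2-fan to $V(H)-A$. Deleting
an arc with tail $v$ that is not in this fan preserves the
hypothesis, since the fan gives two out-neighbours to every subset of
$A$ that contains $v$. Hence we may assume that every vertex of $A$
has out-degree two. At least two arcs leave $A$, so some $v\in A$ has
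in-degree at most one. Let $a$ and $b$ be its out-neighbours.

If $v$ has in-degree zero, apply induction to $H-v$ and insert $v$
between $a$ and $b$. Otherwise, let $u$ be the in-neighbour of $v$,
and let $u'$ be the other out-neighbour of $u$. Delete $v$ and add
the arcs $ua$ and $ub$, discarding loops and repeated arcs. A subset
$Z$ of $A-\{v\}$ containing $u$ now has the out-neighbours that
$Z\cup\{v\}$ had before, and the other subsets are unaffected. So
induction gives an order, and by reversing it if necessary we may
assume that $u'$ precedes $u$. Then the later of $a$ and $b$ follows
$u$. Inserting $v$ immediately before this vertex gives the required
order.
\end{proof}

Lastly, we use Tur\'an's theorem in the form that a graph with
$m\geq1$ vertices and at most $e$ edges has an independent set of
size at least $m^2/(m+2e)$.

\section{Some useful lemmas.}
We will prove Theorem~\ref{main} by starting with nearly all of the
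vertices in $W$, and then giving vertices back so as to raise the
connectivity of the rest one unit at a time. Such stepwise
augmentation is standard in network design; here the difficulty is to
leave enough vertices in $W$. Our first lemma does this efficiently
when there are many vertices to choose from and few disjoint sets to
be served.

\begin{lemma}\label{cover}
Let $W$ be a set of vertices of a digraph, and let $s\geq1$. Let $\F$
be an intersecting family of vertex sets, each having at least $s$
out-neighbours in $W$, with no more than $t$ pairwise disjoint
members. Then some $T\subseteq W$ with $|T|\leq|W|/s+2t$ contains an
out-neighbour of every member of $\F$.
\end{lemma}
\begin{proof}
Discard all arcs whose heads are not in $W$. Let $\mathcal L$ be a
largest subfamily of $\F$ in which no two members are left by the
same arc. By Theorem~\ref{frank}, it suffices to show that
$|\mathcal L|\leq|W|/s+2t$, since we may then take $T$ to be the set
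of heads of a smallest covering set of arcs.

Choose $\mathcal L$ to maximize $\sum_{X\in\mathcal L}|X|^2$. An arc
leaving $X\cap Y$ or $X\cup Y$ leaves $X$ or $Y$, and an arc leaving
both $X\cap Y$ and $X\cup Y$ leaves both $X$ and $Y$. Thus if two
members of $\mathcal L$ met without being nested, we could replace
them by their intersection and union, increasing the sum. This
creates no repeated member, as every member of $\F$ is left by some
arc. Hence any two members of $\mathcal L$ are disjoint or nested,
and $\mathcal L$ is a rooted forest under inclusion.

The leaves of this forest are pairwise disjoint, so there are at most
$t$ leaves, and at most $t$ members with two or more children.
Suppose that $Y\in\mathcal L$ has exactly one child $X$. No arc
leaves both $X$ and $Y$, so $Y-X$ contains at least $s$ vertices of
$W$. These differences $Y-X$ are pairwise disjoint, so there are at
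most $|W|/s$ of them.
\end{proof}

Lemma~\ref{cover} says nothing when $t\geq|W|/2$.
Theorem~\ref{three}, which we now restate and prove, has no such
restriction. Its third step adapts the way in which Daligault and
Thomass\'e~\cite{daligault} use an $s$-$t$ numbering to find a
branching with many leaves.

\begin{theorem}\label{threeagain}
Let $W$ be a nonempty set of vertices of a digraph. Let $\F$ be an
intersecting family of vertex sets, each having at least three
out-neighbours in $W$, with no more than $t$ pairwise disjoint
members. Then there is a set $U\subseteq W$ with
$|U|\geq10^{-6}|W|^2/(|W|+2t)$ such that every member of $\F$ has an
out-neighbour in $W-U$.
\end{theorem}

\begin{proof}
Write $\partial X=\Gamma^+(X)\cap W$, and for $U\subseteq W$ let
\[
\F(U)=\{X\in\F:\partial X\subseteq U\}.
\]
By Lemma~\ref{uncross}, $\F(U)$ is intersecting. It can only shrink
when $U$ shrinks, and we need a large $U$ for which it is empty. We
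will repeatedly use the following immediate fact.
\begin{equation}\label{absorb}
\text{If $Y\subseteq X\in\F(U)$, then $\partial Y-U\subseteq X$.}
\end{equation}

\begin{sublemma}\label{marks}
There are sets $W_1,Q\subseteq W$, with $|W_1|\geq|W|/42$ and
$|Q|\leq|W_1|/3$, such that every member of $\F(W_1)$ that meets
$W_1$ also meets $Q$.
\end{sublemma}
\begin{proof}
If at least $|W|/6$ vertices of $W$ lie in no member of $\F$, let
$W_1$ consist of these vertices and let $Q=\emptyset$. Suppose
otherwise. For each $v\in W$ that lies in some member of $\F$, let
$M(v)$ be the smallest such member, and let $v$ choose three vertices
of $\partial M(v)$. More than $5|W|/2$ choices are made.

If $w\in W$ is chosen by $d(w)$ vertices, form
$\lfloor d(w)/3\rfloor$ disjoint triples from these vertices, and
call $w$ the \textit{centre} of each. The number of triples formed is
at least $\sum_{w\in W}(d(w)-2)/3>|W|/6$. Each vertex is in at most
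three triples, so each triple meets at most six others. We may
therefore retain at least $|W|/42$ pairwise disjoint triples.

No triple contains its own centre. Join each retained triple to the
retained triple containing its centre, if there is one. Every
subgraph of the resulting graph has at most as many edges as
vertices, so the graph is 3-colourable. Take a largest colour class,
let $W_1$ be the union of its triples, and let $Q$ be the set of
their centres. The stated bounds hold, and $Q\cap W_1=\emptyset$. If
$X\in\F(W_1)$ contains $v\in W_1$, then $M(v)\subseteq X$, so
by~\eqref{absorb} the centre of the triple of $v$ is in $X$.
\end{proof}

Let $\U(U)$ be the family of nonempty unions of members of $\F(U)$.
This family is also intersecting, and $\partial Y\subseteq U$ for all
$Y\in\U(U)$. The \textit{parts} of $Y\in\U(U)$ are the maximal
members of $\F(U)$ contained in $Y$. They partition $Y$.

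\begin{sublemma}\label{unions}
There is a set $W_2\subseteq W_1$ with $|W_2|\geq|W_1|/3$ such that
$|\partial Y|\geq2$ for all $Y\in\U(W_2)$.
\end{sublemma}
\begin{proof}
Let $b\in\{0,1\}$, and let $U_1\subseteq W_1$ be such that
$|\partial Y|\geq b$ for all $Y\in\U(U_1)$. We show that this bound
can be raised to $b+1$ by removing at most $|Q|$ vertices from $U_1$.
Doing so for $b=0$ and then for $b=1$ proves the sublemma.

Suppose that $U_i$ has been defined and that $|\partial Y|=b$ for
some $Y\in\U(U_i)$. Let $Y_i$ be a minimal such set; its parts are
always taken with respect to $U_i$. Each part $P$ has
$|\partial P|\geq3>b$, so $\partial P$ meets another part. If $P$
were disjoint from $U_i$, then $Y_i-P$ would be a member of $\U(U_i)$
with $\partial(Y_i-P)\subseteq\partial Y_i$, contrary to minimality.
So every part meets $U_i$, and hence meets $Q$ by
Sublemma~\ref{marks}. Choose distinct parts $P_i$ and $P_i'$ and
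vertices
\[
w_i\in\partial P_i\cap P_i',\qquad q_i\in P_i\cap Q,\qquad
q_i'\in P_i'\cap Q,
\]
and put $U_{i+1}=U_i-\{w_i\}$. It is enough to show that the edges
$q_iq_i'$ form a forest on $Q$.

Let $h<i$, and suppose that $q_h$ or $q_h'$ is in $Y_i$. Then $Y_h$
and $Y_i$ are members of $\U(U_h)$ that meet. By submodularity,
$|\partial(Y_h\cap Y_i)|=b$, so the minimality of $Y_h$ gives
$Y_h\subseteq Y_i$. Let $P$ be the union of those parts of $Y_i$ that
meet $P_h$. Then $P_h\subseteq P$, so $P$ can be built from $P_h$ by
adding members of $\F$ that meet $P_h$. Thus $P\in\F$. Also
$\partial P\subseteq U_i$, so $P$ is a single part of $Y_i$.
Similarly, $P_h'$ lies in a single part of $Y_i$. Now
$w_h\in\partial P_h-U_i$, so $w_h\in P$ by~\eqref{absorb}. Since
$w_h\in P_h'$, it follows that $q_h$ and $q_h'$ are both in $P$.

Hence no earlier edge has exactly one end in a given part of $Y_i$.
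As $q_i$ and $q_i'$ lie in different parts, the earlier edges do not
connect them, as required.
\end{proof}

\begin{sublemma}\label{leaves}
There is a set $W_3\subseteq W_2$ with $|W_3|\geq|W_2|/6$ such that
no member of $\F(W_3)$ meets $W_2$.
\end{sublemma}
\begin{proof}
Let $A$ be the set of vertices $v\in W_2$ that lie in a member of
$\F(W_2)$, and let $M_2(v)$ be the smallest such member. Form a
digraph $H$ on $W_2$ with arcs from each $v\in A$ to all vertices of
$\partial M_2(v)$. If $\emptyset\ne Z\subseteq A$ and
$Y=\bigcup_{v\in Z}M_2(v)$, then every vertex of $\partial Y$ is an
out-neighbour of $Z$ in $H$. By Sublemma~\ref{unions} we may
therefore order $W_2$ as in Lemma~\ref{order}.

Suppose that $a$ vertices of $A$ have exactly one later
out-neighbour in $H$, and that $d$ have two or more. Every vertex of
$A$ has out-degree at least three, so by reversing the order if
necessary we may assume that $a\leq d$. Remove from $W_2$ the later
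out-neighbour of each vertex of the first kind. At least
$|W_2|-a\geq\max\{d,|W_2|/2\}$ vertices remain. For each vertex of
the second kind, choose a pair of later out-neighbours. By Tur\'an's
theorem, there is a set $W_3$ consisting of at least a third of the
remaining vertices and containing none of these pairs.

Now $|W_3|\geq|W_2|/6$, and every vertex of $A$ has a later
out-neighbour outside $W_3$. Suppose that $X\in\F(W_3)$ meets $W_2$,
and let $v$ be the last vertex of $X\cap W_2$. Then $v\in A$ and
$M_2(v)\subseteq X$, so~\eqref{absorb} places a later vertex in $X$,
a contradiction.
\end{proof}

The family $\F(W_3)$ has at most $t$ minimal members. For each
minimal member $E$, choose a pair of vertices of $\partial E$. Since
$|W_3|\geq|W|/756$, Tur\'an's theorem gives a set $U\subseteq W_3$
containing none of these pairs, with
\[
|U|\geq\frac{|W_3|^2}{|W_3|+2t}\geq10^{-6}\,\frac{|W|^2}{|W|+2t}.
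\]
Any $X\in\F(U)$ would contain some such $E$, and so,
by~\eqref{absorb}, a vertex of $\partial E\subseteq W_3$. This
contradicts Sublemma~\ref{leaves}. Therefore $\F(U)$ is empty.
\end{proof}

For the rest of this section, $D$ is an $n$-connected digraph with
vertex set $V$. We say that $W\subseteq V$ has \textit{loss at most
$s$} if every separating set of $D$ has at least $n-s$ vertices
outside $W$. This property passes to subsets of $W$, and is
unaffected by reversing all arcs. For nonempty $X\subseteq V$, let
\[
\df_W(X)=n-\min\{|\Gamma^+(X)-W|,\ |\Gamma^-(X)-W|\},
\]
and let $\nu_s(W)$ be the largest number of pairwise disjoint
nonempty sets $X$ with $\df_W(X)\geq s$. Note that $\nu_s(W)$ cannot
increase when $W$ shrinks or $s$ grows. The two preceding results
give two ways of reducing the loss by one.

\begin{lemma}\label{step}
Let $1\leq s\leq n$, let $W$ have loss at most $s$, and suppose that
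$|W|\geq2$ and $\nu_s(W)\leq t$.
\begin{itemize}
\item[(i)] Some subset of $W$ has loss at most $s-1$ and size at
least $|W|-1-2|W|/s-4t$.
\item[(ii)] If $s\geq3$, then some subset of $W$ has loss at most
$s-1$ and size at least $\varphi(\varphi(|W|-1))$, where
$\varphi(z)=10^{-6}z^2/(z+2t)$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $r\in W$. For $U\subseteq W-\{r\}$, let $\F^+_U$ be the family
of nonempty sets $X$ such that $r\notin X\cup\Gamma^+(X)$ and
$|\Gamma^+(X)-U|=n-s$. Define $\F^-_U$ likewise, using $\Gamma^-$.

Whenever $X$ is nonempty and $r\notin X\cup\Gamma^+(X)$, the set
$\Gamma^+(X)$ is separating, so $|\Gamma^+(X)|\geq n$ and
$|\Gamma^+(X)-U|\geq n-s$. It follows from Lemma~\ref{uncross} that
$\F^+_U$ is intersecting. Each of its members has at least $s$
out-neighbours in $U$, and it has no more than $t$ pairwise disjoint
members. The same holds for $\F^-_U$ in the reverse of $D$.

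Put $U_0=W-\{r\}$. Choose $U_1\subseteq U_0$ such that every member
of $\F^+_{U_0}$ has an out-neighbour in $U_0-U_1$, and then
$U_2\subseteq U_1$ such that every member of $\F^-_{U_1}$ has an
in-neighbour in $U_1-U_2$. Using Lemma~\ref{cover} for both choices
gives the bound on $|U_2|$ in (i), and using
Theorem~\ref{threeagain} for both gives the bound in (ii).

It remains to show that $U_2$ has loss at most $s-1$. Suppose that
$S$ is separating and $|S-U_2|\leq n-s$. As $|S-W|\geq n-s$, we have
$S\cap W\subseteq U_2$, and in particular $r\notin S$. Partition
$V-S$ into nonempty sets $X$ and $Y$ with no arc from $X$ to $Y$, so
that $\Gamma^+(X)\cup\Gamma^-(Y)\subseteq S$. If $r\in Y$, then $X$
is a member of $\F^+_{U_0}$ with no out-neighbour in $U_0-U_1$. If
$r\in X$, then $Y$ is a member of $\F^-_{U_1}$ with no in-neighbour
in $U_1-U_2$. Both are impossible.
\end{proof}

To use Lemma~\ref{step} we must bound $\nu_s$. The next lemma allows
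us to control every set containing a given vertex by watching only a
few vertices of $W$.

\begin{lemma}\label{fan}
Let $R\subseteq V$ with $|R|=n$, and let $W\subseteq V-R$ have loss
at most $s$, where $1\leq s\leq n$. For each $x\in V-R$ there is a
set $F\subseteq W$ with $|F|\leq2s$ such that
\[
\df_U(X)\leq|F\cap(U\cup X)|
\]
whenever $U\subseteq W$ and $x\in X\subseteq V-R$.
\end{lemma}
\begin{proof}
If $x\in X\subseteq V-R$, then $\Gamma^+(X)$ either is separating or
contains $R$. In both cases $|\Gamma^+(X)|\geq n$ and
$|\Gamma^+(X)-W|\geq n-s$. By Menger's theorem, there is an $n$-fan
from $x$ to $R$, and there is an $(n-s)$-fan from $x$ to $R$ that
avoids $W-\{x\}$. Let $B=(R\cup W)-\{x\}$. The first fan can be
shortened to an $n$-fan from $x$ to $B$. So by Lemma~\ref{perfect}
there is an $n$-fan from $x$ to $B$ with at least $n-s$ ends in $R$.
Let $F^+$ be the set of its ends in $W$, so that $|F^+|\leq s$.

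Given $U$ and $X$, consider a path of this fan whose end is not in
$U\cup X$. Its first vertex outside $X$ belongs to $\Gamma^+(X)-U$,
because its internal vertices avoid $W$. Hence
$|\Gamma^+(X)-U|\geq n-|F^+\cap(U\cup X)|$. Define $F^-$ in the same
way in the reverse of $D$, and take $F=F^+\cup F^-$.
\end{proof}

\section{Proof of main theorem.}
We now restate Theorem~\ref{main} and prove it. Random sampling and
Lemma~\ref{step}(i) reduce the loss to an absolute constant at a
polynomial cost, after which Lemma~\ref{step}(ii) reduces it to two.

\begin{theorem}[Main theorem]\label{mainagain}
There is an absolute constant $C$ such that, for $n\geq3$, every
$n$-connected digraph $D$ with $N$ vertices has a set $W$ of at least
$N/n^C$ vertices for which $D-W'$ is $(n-2)$-connected whenever
$W'\subseteq W$.
\end{theorem}
\begin{proof}
We choose $C\geq2$ at the end. If $N\leq n^C$, then a single vertex
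will do, so assume that $N>n^C$. Let $V=V(D)$, and fix $R\subseteq V$
with $|R|=n$. It suffices to find $W\subseteq V-R$ with loss at most
two and $|W|\geq N/n^C$. Indeed, for $W'\subseteq W$ the digraph
$D-W'$ then has at least $n$ vertices, and if $S$ is separating in
$D-W'$, then $S\cup W'$ is separating in $D$, so $|S|\geq n-2$.

Let $W\subseteq V-R$. A \textit{guard set} for $W$ is a set $\G$ of
pairs $(x,e)$, where $x\in V-R$ and $e$ is a two-element subset of
$W$, with the following property. Whenever $U\subseteq W$, and $X$ is
a nonempty subset of $V-R-W$ with $\df_U(X)\geq2$, some $(x,e)\in\G$
has $x\in X$ and $e\subseteq U$. We write $\G[U]$ for the set of
pairs $(x,e)\in\G$ with $e\subseteq U$, and put
\[
Q(W,\G)=W\cup\{x:(x,e)\in\G\text{ for some }e\}.
\]
Thus $R\cup Q(W,\G)$ meets every nonempty set $X$ that has
$\df_U(X)\geq2$ for some $U\subseteq W$.

\begin{sublemma}\label{guards}
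Let $\G$ be a guard set for $W$, and let $W'\subseteq W$ have loss at
most $s$, where $1\leq s\leq n$. Then $W'$ has a guard set of size at
most $|\G[W']|+2s^2|W|$.
\end{sublemma}
\begin{proof}
For each $x\in W-W'$, apply Lemma~\ref{fan} to $W'$ to obtain a set
$F_x\subseteq W'$. Add to $\G[W']$ every pair $(x,e)$ in which $e$ is
a two-element subset of $F_x$. The resulting set has the required
size. Let $U\subseteq W'$, and let $X\subseteq V-R-W'$ be nonempty
with $\df_U(X)\geq2$. If $X$ avoids $W$, then $\G[W']$ contains a
suitable pair. Otherwise $X$ contains some $x\in W-W'$. Since
$F_x\cap X=\emptyset$, we have $|F_x\cap U|\geq2$, so one of the new
pairs is suitable.
\end{proof}

Call $(W,s)$ \textit{admissible} if $s$ is an integer with
$3\leq s\leq n$, and $W\subseteq V-R$ has loss at most $s$ and has a
guard set $\G$ with $|\G|\leq2^{20}s^2|W|$. In this case
\begin{equation}\label{qsize}
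|Q(W,\G)|\leq2^{21}s^2|W|.
\end{equation}
The pair $(V-R,n)$ is admissible, with the empty guard set.

\begin{sublemma}\label{round}
Let $(W,s)$ be admissible, with $s\geq2^{20}$ and $|W|\geq n^2$. Then
there is an admissible pair $(W',s')$ with $|W'|\geq2^{-14}|W|$ and
$s'\leq(1-2^{-20})s$.
\end{sublemma}
\begin{proof}
Let $\G$ be a guard set witnessing admissibility, and let
$Q=Q(W,\G)$. For each $x\in Q$, apply Lemma~\ref{fan} to $W$ to
obtain a set $F_x$. Form $U\subseteq W$ by including each vertex
independently with probability $2^{-12}$. Call $x\in Q$ \textit{bad}
if $|F_x\cap U|\geq s/4$. This has probability at most
$2^{2s}(2^{-12})^{s/4}=2^{-s}$. By Chebyshev's inequality for the
first, and Markov's inequality for the others, each of the following
statements fails with probability at most $1/4$:
\begin{itemize}
\item $|U|\geq2^{-13}|W|$;
\item $|\G[U]|\leq2^{-22}|\G|$;
\item at most $2^{2-s}|Q|$ vertices are bad.
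\end{itemize}
Fix $U$ satisfying all three. By~\eqref{qsize} and the bound on $s$,
at most $|W|/s$ vertices are bad.

Suppose that $X$ is nonempty, that $\df_U(X)\geq s/2$, and that $X$
contains neither a vertex of $R$ nor a bad vertex. Then $X$ contains
some $x\in Q$, and
\[
s/2\leq|F_x\cap U|+|F_x\cap X|<s/4+|W\cap X|.
\]
At most $4|W|/s$ such sets can be pairwise disjoint. Therefore
\[
\nu_{s/2}(U)\leq n+|W|/s+4|W|/s\leq6|W|/s.
\]

Let $\ell=\lceil2^{-20}s\rceil\leq2^{-19}s$ and $s'=s-\ell\geq s/2$.
Starting from $U$, apply Lemma~\ref{step}(i) $\ell$ times with
$t=6|W|/s$, to obtain $W'\subseteq U$ with loss at most $s'$. Each
application removes at most
\[
1+4|W|/s+24|W|/s\leq29|W|/s
\]
vertices, so fewer than $2^{-14}|W|$ are removed in all. Thus every
set that arises, including $W'$, has size at least
$2^{-14}|W|\geq2$. By Sublemma~\ref{guards}, $W'$ has a guard set of
size at most
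\[
2^{-22}|\G|+2s^2|W|\leq4s^2|W|\leq2^{18}(s')^2|W'|.
\]
Hence $(W',s')$ is admissible.
\end{proof}

\begin{sublemma}\label{finish}
There is an absolute constant $c\in(0,1]$ such that, if $(W,s)$ is
admissible with $s<2^{20}$ and $c|W|\geq n$, then some subset of $W$
has loss at most two and size at least $c|W|$.
\end{sublemma}
\begin{proof}
By~\eqref{qsize}, $\nu_3(W)\leq n+2^{61}|W|\leq2^{62}|W|$. Put
\[
\psi(z)=10^{-6}z^2/(z+2^{63}),\qquad g(z)=\psi(\psi(z/2)),
\]
and note that $0<g(z)\leq z$ for $z>0$. Suppose that a subset of $W$
has loss at most $\sigma$, where $3\leq\sigma\leq s$, and size at
least $z|W|\geq2$. By Lemma~\ref{step}(ii) with $t=2^{62}|W|$, it has
a subset with loss at most $\sigma-1$ and size at least $g(z)|W|$.
Fewer than $2^{20}$ such steps are needed, so we may take $c$ to be
the result of applying $g$ to $1$ a total of $2^{20}$ times.
\end{proof}

Choose $C$ so that $cn^{-2^{24}}/2\geq n^{2-C}$ for all $n\geq3$.
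Starting from $(V-R,n)$, apply Sublemma~\ref{round} for as long as
$s\geq2^{20}$. After $m$ applications we have
$3\leq s\leq n\exp(-2^{-20}m)$, so $m\leq2^{20}\ln n$. Since
$|V-R|\geq N/2$, the current set $W$ satisfies
\[
c|W|\geq c\,2^{-14m}N/2\geq cn^{-2^{24}}N/2\geq n^{2-C}N\geq n^2.
\]
So the size hypothesis of Sublemma~\ref{round} holds at every stage,
and that of Sublemma~\ref{finish} holds at the end. The latter gives
a set with loss at most two and size at least $N/n^C$, as required.
\end{proof}

\section{Critically connected digraphs.}
Theorem~\ref{main} bounds the order of a critical digraph by a
polynomial, and this is what allows us to prove
Theorem~\ref{critical} by counting. We use the theorem of Caro and
Tuza~\cite{caro} that, for $r\geq2$, an $r$-uniform hypergraph has a
set of at least $\sum_v f_r(\deg v)$ vertices containing no edge,
where
\[
f_r(d)=\prod_{i=1}^{d}\Bigl(1+\frac1{(r-1)i}\Bigr)^{-1}.
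\]
The sequence $f_r(d)$ is decreasing and convex in $d$. So if there
are $N$ vertices and the average degree is at most an integer $d$,
then this set has size at least $Nf_r(d)$.

\begin{lemma}\label{numbers}
We have $f_2(2)=1/3$, and $f_r(r2^{r-2})\geq1/2.96$ for all $r\geq3$.
\end{lemma}
\begin{proof}
Direct calculation gives $f_2(2)=1/3$ and $f_3(6)=1024/3003$. Let
$r\geq4$, $d=r2^{r-2}$ and $\theta=1/(r-1)$. As $d\geq16$, we have
$\sum_{i=2}^d1/i\leq\ln d-0.39$, and so
\[
1/f_r(d)\leq(1+\theta)(0.68d)^\theta=2(1+\theta)(0.34r)^\theta.
\]
For $r=4$ this is less than $2.96$. For $r\geq5$ we have
$0.34r\leq1.16^{r-1}$, so it is at most $2.9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{critical}]
If an $n$-connected digraph has more than $2n^C$ vertices, then
Theorem~\ref{main} gives three vertices whose deletion leaves it
$(n-2)$-connected. This proves the first statement.

For the existence part of the second statement we use a simple
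example, which we do not claim is new. Take the complete digraph on
$n+2$ vertices, and delete the arcs of $\lfloor(n+2)/3\rfloor$
disjoint directed triangles. If two vertices are left over, delete
one arc between them. No vertex is the tail of two missing arcs or
the head of two missing arcs, so the digraph is $n$-connected. A set
of fewer than $\lfloor2(n+2)/3\rfloor$ vertices avoids both ends of
some missing arc, and so lies in a separating set of size $n$. The
digraph is therefore $k$-critically $n$-connected for every
$k\leq(2n+1)/3$.

Conversely, let $n$ be large, and suppose that $D$ is a noncomplete
$k$-critically $n$-connected digraph with $k>(2n+1)/3$. Let $D$ have
$N=n+r$ vertices. Then $r\geq2$, $k\leq n$ and $N\leq2n^C$. Let
$\mathcal S$ be the family of separating sets of size $n$. Every set
of at most $k$ vertices is contained in a member of $\mathcal S$.

For each $S\in\mathcal S$, fix a partition of $V(D)-S$ into nonempty
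sets $X$ and $Y$ with no arc from $X$ to $Y$, and say that $S$
\textit{splits} the pairs in $X\times Y$. Each $S$ splits at least
$r-1$ pairs, all of them missing arcs. Since all out-degrees are at
least $n$, there are at most $N(r-1)$ missing arcs. For each missing
arc $(x,y)$, fix $n$ internally disjoint paths from $x$ to $y$. If
they have $\ell_1,\dots,\ell_n$ internal vertices, then each
$\ell_i\geq1$ and $\sum\ell_i\leq N-2$. A member of $\mathcal S$ that
splits $(x,y)$ consists of one internal vertex from each path.

We first show that $r$ is small. By Maclaurin's inequality, there are
at most $\binom nk(N/n)^k$ ways to choose internal vertices from $k$
different paths for a given pair $(x,y)$. Every set of $k$ vertices
arises in this way from some pair, so
\[
1\leq N^2\,\frac{\binom nk(N/n)^k}{\binom Nk}
=N^2\prod_{i=0}^{k-1}\frac{1-i/n}{1-i/N}
\leq N^2\exp\Bigl(-\binom k2\frac r{nN}\Bigr).
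\]
Now $\binom k2\geq n^2/5$ and $nr/N\geq\min\{n,r\}/2$, giving
$\min\{n,r\}\leq20\ln N$. As $N\leq2n^C$, it follows that
$r=O(\log n)$.

Next, a given pair is split by at most
$\prod\ell_i\leq2^{\sum(\ell_i-1)}\leq2^{r-2}$ members of
$\mathcal S$. Double counting gives $|\mathcal S|\leq2^{r-2}N$. The
complements of the members of $\mathcal S$ thus form an $r$-uniform
hypergraph of average degree at most $r2^{r-2}$. By the theorem of
Caro and Tuza, some set $I$ of at least $Nf_r(r2^{r-2})$ vertices
contains no edge of this hypergraph. Then $V(D)-I$ lies in no member
of $\mathcal S$, so
\[
k+1\leq(n+r)\bigl(1-f_r(r2^{r-2})\bigr).
\]
We now apply Lemma~\ref{numbers}. If $r=2$, then $k\leq(2n+1)/3$. If
$r\geq3$, then $k\leq0.663(n+O(\log n))<2n/3$. Either conclusion
contradicts our assumption on $k$, and the theorem follows.
\end{proof}

\end{document}
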